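\documentclass{amsart}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ift}{\int_{0}^{\infty}}
\newcommand{\E}{\mathfrak{E}}

\begin{document}

\title{A Short Derivation of the Rational Landen Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reduction formula of Boros and Moll and of
their Landen transformation for even rational functions, with explicit
coefficients in every degree. One alternating sum of powers of $z$
expresses both the numerator and the denominator in terms of $z-1/z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E_{2p}$ be the set of rational functions $P/Q$, where
\begin{equation}\label{PQ}
P(z)=\sum_{j=0}^{p-1}b_jz^{2(p-1-j)},\qquad
Q(z)=\sum_{j=0}^{p}a_jz^{2(p-j)},\qquad a_0=a_p=1,
\end{equation}
and all the coefficients are positive. Boros and Moll \cite{BM} found an
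explicit map $\E_{2p}\to\E_{2p}$ that preserves the integral over
$[0,\infty)$. This {\em rational Landen transformation} is their
Theorem~5.1. It rests on their main theorem, the {\em reduction formula}
\cite[Theorem~2.1]{BM}, which halves the degree of a palindromic
denominator raised to an arbitrary power.

We derive both results from one property of the polynomials
\begin{equation}\label{T}
T_N(y):=\sum_{j=0}^{N}\binom{N+j}{2j}y^{2j},
\end{equation}
namely
\begin{equation}\label{key}
T_N(z-z^{-1})=z^{2N}-z^{2N-2}+z^{2N-4}-\cdots+z^{-2N}.
\end{equation}
If this alternating sum is added to the one with index $N-1$, only two
terms survive, and this gives the new denominator. If it is multiplied by
$1+z^{-2}$, the derivative of $z-z^{-1}$, again only two terms survive,
and this gives the new numerator.

Section~\ref{sec-reduc} contains the reduction formula and
Section~\ref{sec-landen} the Landen transformation. Two examples follow in
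Section~\ref{sec-ex}. In Appendix~\ref{sec-binom}, identity \eqref{key} is
read off from a geometric series. No result from the literature is used in
the proofs.

\medskip
\noindent
{\bf Some history}. The proof in \cite{BM} passes through four
trigonometric changes of variable. Its outcome is then simplified by four
lemmas on binomial sums, which depend on an algebraic generating function
and on a WZ certificate.

Hubbard and Moll \cite{HM} interpreted the transformation as the direct
image of a $1$-form under $(z^2-1)/2z$ and proved that its iterates
converge. This explains the invariance of the integral, but the
coefficients are worked out there only up to degree $6$, by machine. Manna
and Moll \cite{MM} obtained coefficients for a wider class of
transformations on the real line, using trigonometric expansions and
Gauss's hypergeometric sum.

The closest argument is that of Amdeberhan and Moll
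\cite[Section~3]{AM}, who treat the case $p=1$, $n=0$ of
Theorem~\ref{main} below. They sum over the two branches
$y\pm\sqrt{y^2+1}$ and arrive at an identity equivalent to \eqref{key},
which they prove by the WZ-method and by generalized binomial series. The
notation $T_N$ is theirs. The proof given here covers all $p$ and $n$, and
it needs no inverse branches, no trigonometry and no summation theorem.

Its ingredients are classical. Combining $z\mapsto1/z$ with $y=z-1/z$ is
the device of Cauchy and Schl\"omilch; see \cite{CS}, where
$z^{2k+1}-z^{-2k-1}$ is also expanded in powers of $y$. As we recall it,
the version with weight $z^{2N}$ that underlies \eqref{fold} goes back to
Cauchy as well, though we have not checked the original. Finally, $T_N$ is
the Fibonacci polynomial $F_{2N+1}$, identity \eqref{key} is a form of
Binet's formula, and \eqref{den} is the familiar relation between
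Fibonacci and Lucas polynomials (see, for instance, \cite{CL}). Our
contribution is only the short route from these facts to the full formulas
of \cite{BM}.

\section{The reduction formula}\label{sec-reduc}

For an integer $p\geq1$ and real numbers $d_1,\dots,d_{p+1}$, put
\begin{equation}\label{DE}
D(z)=\sum_{k=0}^{p}d_{p+1-k}\,(z^{2k}+z^{4p-2k}),\qquad
E(w)=\sum_{i=0}^{p}\alpha_i\,w^{2(p-i)},
\end{equation}
where $\alpha_0=d_1+\cdots+d_{p+1}$ and
\begin{equation}\label{alpha}
\alpha_i=2^{2i-1}\sum_{j=1}^{p-i+1}\frac{j+i-1}{i}
\binom{j+2i-2}{j-1}d_{j+i}\qquad(1\leq i\leq p).
\end{equation}
These are the polynomials $D_p$ and $E_p$ of \cite{BM}.

\begin{Thm}\label{main}
Assume that $D>0$ on $[0,\infty)$, as is the case when all $d_j>0$. Let
$m\geq0$ be an integer, let $M=(m+1)p$, and for integers
$0\leq n\leq 2M-1$ set
\[
I_n=\ift\frac{z^{2n}\,dz}{D(z)^{m+1}}.
\]
Then $I_n=I_{2M-1-n}$. If $N:=M-1-n\geq0$, then
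\begin{equation}\label{reduc}
I_n=2^{-m}\sum_{j=0}^{N}4^j\binom{N+j}{2j}
\ift\frac{w^{2(M-1-j)}\,dw}{E(w)^{m+1}}.
\end{equation}
\end{Thm}

\begin{proof}
Each $I_n$ converges, since $D^{m+1}$ is positive and has degree
$4M\geq2n+2$. Write $y=z-1/z$. Cancellation in \eqref{key} gives
\begin{align}
T_r(y)+T_{r-1}(y)&=z^{2r}+z^{-2r} &&(r\geq1),\label{den}\\
(1+z^{-2})\,T_N(y)&=z^{2N}+z^{-2N-2} &&(N\geq0).\label{num}
\end{align}

By \eqref{den},
\[
z^{-2p}D(z)=2d_1+\sum_{r=1}^{p}d_{r+1}\bigl(T_r(y)+T_{r-1}(y)\bigr)=:H(y).
\]
The even polynomial $T_r+T_{r-1}$ has constant term $2$, and for
$1\leq i\leq r$ its coefficient of $y^{2i}$ is
\[
\binom{r+i}{2i}+\binom{r+i-1}{2i}
=\Bigl(\frac{r+i}{2i}+\frac{r-i}{2i}\Bigr)\binom{r+i-1}{2i-1}
=\frac ri\binom{r+i-1}{r-i}.
\]
For $r=j+i-1$ this is the factor of $d_{j+i}$ inside the sum
\eqref{alpha}. Hence $H(y)=2\sum_{i=0}^p\alpha_i(y/2)^{2i}$, that is,
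\begin{equation}\label{HE}
H(2/w)=2w^{-2p}E(w).
\end{equation}

The integrand of $I_n$ is $z^{-2N-2}/H(y)^{m+1}$. Since $H$ is even, the
substitution $z\mapsto1/z$ replaces it by $z^{2N}/H(y)^{m+1}$. Applied on
all of $(0,\infty)$, this proves $I_n=I_{2M-1-n}$. Applied on $(0,1)$
alone, it gives, for $N\geq0$,
\begin{equation}\label{fold}
I_n=\int_1^\infty\frac{z^{2N}+z^{-2N-2}}{H(y)^{m+1}}\,dz
=\ift\frac{T_N(y)}{H(y)^{m+1}}\,dy,
\end{equation}
by \eqref{num} and $dy=(1+z^{-2})\,dz$. Putting $y=2/w$ and using
\eqref{T} and \eqref{HE} turns \eqref{fold} into \eqref{reduc}.
\end{proof}

\noindent
{\bf Note}. The proof needs $N$ to be an integer, but not $m$ or $n$. Thus
\eqref{reduc} holds for all real $m$ and $n>-\tfrac12$ such that
$(m+1)p-1-n$ is a nonnegative integer.

\section{The Landen transformation}\label{sec-landen}

As in \cite{BM}, the transformation is obtained by making the denominator
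palindromic, applying the reduction formula with $m=0$, and rescaling.

\begin{Thm}\label{landen}
Let $P$ and $Q$ be as in \eqref{PQ}, with real coefficients and $Q>0$ on
$[0,\infty)$. Put $q=Q(1)$, and let $b_j=0$ for $j<0$ and for $j>p-1$.
Define
\begin{align*}
d_1&=\frac12\sum_{k=0}^{p}a_k^2,\qquad
d_{p+1-j}=\sum_{k=0}^{j}a_{p-k}a_{j-k} &&(0\leq j\leq p-1),\\
c_j&=\sum_{k=0}^{p}a_k\,b_{p-1-j+k} &&(0\leq j\leq 2p-1),\\
\beta_i&=\sum_{k=0}^{p-1-i}(c_k+c_{2p-1-k})\binom{p-1-k+i}{2i}
&&(0\leq i\leq p-1).
\end{align*}
With $\alpha_0,\dots,\alpha_p$ as in Section~\ref{sec-reduc}, let
\begin{equation}\label{plus}
a_i^+=\frac{\alpha_i}{2^{2i-1}\,q^{2(1-i/p)}},\qquad
b_i^+=q^{(2i+1)/p-2}\,\beta_i,
\end{equation}
and set $P^+(z)=\sum_{i=0}^{p-1}b_i^+z^{2(p-1-i)}$ and
$Q^+(z)=\sum_{i=0}^{p}a_i^+z^{2(p-i)}$. Then $a_0^+=a_p^+=1$ and
\begin{equation}\label{invar}
\ift\frac{P(z)}{Q(z)}\,dz=\ift\frac{P^+(z)}{Q^+(z)}\,dz.
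\end{equation}
If all $a_j$ and $b_j$ are positive, then $P^+/Q^+\in\E_{2p}$.
\end{Thm}

\begin{proof}
Multiply $P$ and $Q$ by $z^{2p}Q(1/z)=\sum_k a_kz^{2k}$. The numerator
becomes $\sum_j c_jz^{2j}$. The denominator becomes the polynomial $D$ of
\eqref{DE}, which is therefore positive on $[0,\infty)$.
Theorem~\ref{main} with $m=0$ gives
\[
\ift\frac{P(z)}{Q(z)}\,dz=\sum_{k=0}^{p-1}(c_k+c_{2p-1-k})\,I_k
=\sum_{i=0}^{p-1}\ift\frac{4^i\beta_i\,w^{2(p-1-i)}}{E(w)}\,dw.
\]
Under the scaling $w=2q^{-1/p}z$ we have
\[
E(w)=2^{2p-1}Q^+(z),\qquad
4^i\beta_i\,w^{2(p-1-i)}\,dw=2^{2p-1}b_i^+z^{2(p-1-i)}\,dz,
\]
and \eqref{invar} follows. The values $\alpha_0=D(1)/2=q^2/2$ and
$\alpha_p=2^{2p-1}$ give $a_0^+=a_p^+=1$. If all $a_j$ and $b_j$ are
positive, so are all $d_j$ and $c_j$, and hence all $a_i^+$ and $b_i^+$.
\end{proof}

\noindent
{\bf Note}. The statement corrects two misprinted formulas in the arXiv
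version of \cite[Theorem~5.1]{BM}. There the sum defining $c_j$ has $a_j$
in place of $a_k$, and $a_i^+$ has $2^{2i}$ in place of $2^{2i-1}$. The
latter power would send $(z^2+1)/(z^2+1)^2$, whose integral is $\pi/2$, to
$(z^2+1)/(z^4+z^2+1)$, whose integral is $\pi/\sqrt3$.

\section{Examples}\label{sec-ex}

\noindent
{\bf Example 1}. The quartic case. For $D(z)=z^4+2az^2+1$ with $a>-1$ we
have $H(y)=y^2+2+2a$. Each term of \eqref{fold} is then a beta integral,
so for $0\leq n\leq m$,
\[
I_n=\frac12\sum_{j=0}^{m-n}\binom{m-n+j}{2j}
\frac{B\bigl(j+\tfrac12,\,m-j+\tfrac12\bigr)}{(2+2a)^{m-j+1/2}}.
\]

\medskip
\noindent
{\bf Example 2}. The sixth degree case. For $p=3$ we have $q=a_1+a_2+2$,
$d_3=a_1+a_2$ and $d_2=a_1+a_2+a_1a_2$. Moreover,
\begin{gather*}
\alpha_1=2(d_2+4d_3+9),\qquad \alpha_2=8(d_3+6),\\
\beta_0=qP(1),\qquad \beta_1=3(c_0+c_5)+c_1+c_4,\qquad \beta_2=c_0+c_5,
\end{gather*}
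with $c_0=b_2$, $c_1=b_1+a_1b_2$, $c_4=b_1+a_2b_0$ and $c_5=b_0$. Thus
\eqref{plus} reads
\begin{gather*}
a_1^+=\frac{a_1a_2+5a_1+5a_2+9}{q^{4/3}},\qquad
a_2^+=\frac{a_1+a_2+6}{q^{2/3}},\\
b_0^+=\frac{b_0+b_1+b_2}{q^{2/3}},\quad
b_1^+=\frac{(a_2+3)b_0+2b_1+(a_1+3)b_2}{q},\quad
b_2^+=\frac{b_0+b_2}{q^{1/3}}.
\end{gather*}
This agrees with \cite[Theorem~3.1]{survey}. In the arXiv version of
\cite{BM} the factor $a_2+3$ is misprinted as $a_2+2$.

\appendix
\section{A binomial sum}\label{sec-binom}

It remains to prove \eqref{key}. The argument uses the classical
generating function of the Fibonacci polynomials.

\begin{Lem}
Let $N\geq0$ be an integer, $z\neq0$ and $y=z-1/z$. Then
\[
\sum_{j=0}^{N}\binom{N+j}{2j}y^{2j}=\sum_{l=0}^{2N}(-1)^lz^{2N-2l}.
\]
\end{Lem}

\begin{proof}
Invert both sides of $1-t(y+t)=(1-zt)(1+t/z)$ as power series in $t$:
\[
\sum_{k\geq0}t^k(y+t)^k=\sum_{h\geq0}(zt)^h\,\sum_{l\geq0}(-t/z)^l.
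\]
Now compare the coefficients of $t^{2N}$. On the left only the indices
$k=N+j$ with $0\leq j\leq N$ contribute, each giving
$\binom{N+j}{2j}y^{2j}$. On the right the pairs with $h+l=2N$ contribute,
each giving $(-1)^lz^{2N-2l}$.
\end{proof}

\end{document}
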